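\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[mathscr]{euscript}
\usepackage[hidelinks]{hyperref}
\usepackage{fullpage}

\newcommand\cA{\mathscr{A}}
\newcommand\cC{\mathscr{C}}
\newcommand\cE{\mathscr{E}}
\newcommand\cH{\mathscr{H}}
\newcommand\cI{\mathscr{I}}
\newcommand\cL{\mathscr{L}}
\newcommand\cM{\mathscr{M}}
\newcommand\cN{\mathscr{N}}
\newcommand\cO{\mathscr{O}}
\newcommand\cP{\mathscr{P}}
\newcommand\cQ{\mathscr{Q}}
\newcommand\cT{\mathscr{T}}
\newcommand\cV{\mathscr{V}}
\newcommand\bC{\mathbf{C}}
\newcommand\bG{\mathbf{G}}
\newcommand\bZ{\mathbf{Z}}
\newcommand\sfB{\mathsf{B}}
\newcommand\sfC{\mathsf{C}}
\newcommand\sfG{\mathsf{G}}
\newcommand\sfJ{\mathsf{J}}
\newcommand\sfL{\mathsf{L}}
\newcommand\sfS{\mathsf{S}}
\newcommand\sfT{\mathsf{T}}
\newcommand\sfX{\mathsf{X}}
\newcommand\sfY{\mathsf{Y}}
\newcommand\sfZ{\mathsf{Z}}
\newcommand\St{\mathsf{St}}
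\newcommand\ft{\mathfrak{t}}
\newcommand\fS{\mathfrak{S}}
\newcommand\md{\text{-mod}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\BrPic}{BrPic}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Z}{Z}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\alt}{alt}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}

\title{Rigidity of tame local Betti Langlands}
\author{Claude}
\date{Autonomous unpublished manuscript}

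\begin{document}

\begin{abstract}
Dhillon and Taylor identified the universal monodromic affine Hecke category with coherent sheaves on the Steinberg stack of the dual group. We prove that, with complex coefficients, the resulting local Langlands correspondence is essentially the only one. The abstract 2-category of modules over the affine Hecke category of a semisimple group determines the stack of tame Langlands parameters, and hence the group. For an adjoint group, the autoequivalences of this 2-category form an explicit finite group, and they all preserve the Whittaker module. No compatibility with t-structures, central sheaves or Whittaker models is assumed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
A local Langlands correspondence poses two problems. One must construct it, and one must distinguish it from every other identification of the two sides. For $p$-adic general linear groups, the second problem was solved by Henniart using $\varepsilon$-factors of pairs \cite{Hen}. Some such auxiliary data is unavoidable when the two sides are sets.

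In the geometric theory the two sides are 2-categories, and one may hope that their structure alone pins down the correspondence. For Bezrukavnikov's equivalence \cite{Bez}, which concerns unipotent monodromy, this hope is false (Remark \ref{r:unip}). Ben-Zvi--Nadler conjectured an extension to arbitrary monodromy \cite{BZN}, and Dhillon--Taylor proved it \cite{DT1, DT2}. We show that this extension removes all but a finite ambiguity, and we determine that ambiguity exactly.

\subsection{The tame local Betti equivalence}
Let $G$ be a complex semisimple group. Let $\sfG \supset \sfB$ be the dual group over $\bC$ and a Borel subgroup. Consider the adjoint quotients and the Steinberg stack
\[ \sfX = \sfG/\sfG, \qquad \sfY = \sfB/\sfB, \qquad \St = \sfY \times_{\sfX} \sfY. \]
Write $\cH = \cH_G$ for the category of \emph{compact} objects in the universal monodromic affine Hecke category of $G$, with complex coefficients. The main theorem of \cite{DT2} is a monoidal equivalence
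\begin{equation}\label{e:DT} \cH \simeq \Coh(\St). \end{equation}
It is built from the two equivalences of \cite{DT1}, which match the Whittaker module with $\Perf(\sfY)$ and the bi-Whittaker category with $\Perf(\sfX)$.

Taking module categories turns \eqref{e:DT} into an equivalence of 2-categories
\begin{equation}\label{e:LLC} \cH\md \simeq \Coh(\St)\md. \end{equation}
This is the tame local Betti Langlands correspondence. On the left are tame categorical representations of the loop group. On the right are coherent sheaves of categories, with nilpotent singular support, on the stack $\sfX$ of local systems on a circle.

By an equivalence between such 2-categories we always mean a Morita equivalence, that is, one given by an invertible bimodule. The equivalences \eqref{e:LLC} therefore form a torsor under the Brauer--Picard group $\BrPic(\cH)$ of invertible $\cH$-bimodules.

\subsection{Statement of results}
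Our first theorem says that the stack of parameters is an invariant of the automorphic 2-category.

\begin{theorem}\label{t:A}
Let $G$ and $G'$ be semisimple groups, and suppose given an equivalence $\cH_{G'}\md \simeq \cH_{G}\md$. Then $\sfG/\sfG \simeq \sfG'/\sfG'$, and consequently $G \simeq G'$. The equivalence sends the Whittaker module of $G'$ to the Whittaker module of $G$ twisted by an invertible $\Perf(\sfG/\sfG)$-module.
\end{theorem}

Now let $G$ be adjoint with $s$ simple factors, so that $\sfG$ is simply connected. Let $\sfZ$ be the center of $\sfG$, and let $\Gamma = \pi_1(G)$ be its character group. The category $\Coh(\St)$ has four evident kinds of monoidal symmetry:
\begin{enumerate}[label=(\roman*)]
\item multiplying the monodromy by an element of $\sfZ$;
\item inverting the monodromy in some of the simple factors;
\item applying a pinned automorphism of $\sfG$;
\item rescaling the monoidal structure of the identity functor by a 2-cocycle on the grading group $\Gamma$.
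\end{enumerate}
Together they form the finite group
\[ \fS = \big(\sfZ \times H^2(\Gamma, \bC^\times)\big) \rtimes \big(\{\pm 1\}^s \rtimes \Out(\sfG)\big), \]
in which $\{\pm 1\}^s$ acts on $\sfZ$ by inversions and acts trivially on $H^2(\Gamma, \bC^\times)$. Let $\Out^{\otimes}(\cH)$ be the group of monoidal autoequivalences of $\cH$ modulo conjugation by invertible objects.

\begin{theorem}\label{t:B}
If $G$ is adjoint, then the natural maps
\[ \fS \longrightarrow \Out^{\otimes}(\cH) \longrightarrow \BrPic(\cH) \]
are isomorphisms.
\end{theorem}

For example, this group has order $2$ in types $G_2$, $F_4$ and $E_8$, order $4n$ for $\mathrm{PGL}(n)$ with $n \geq 3$, and order $96$ in type $D_4$.

Each $V \in \Rep(\sfG)$ gives a central object $V \otimes \Delta_* \cO_{\sfY}$ of $\Coh(\St)$, with a tautological automorphism $m_V$. Under \eqref{e:DT} these are Gaitsgory's central sheaf and its nearby cycles monodromy \cite{DT1, DT2}.

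\begin{corollary}\label{c:C}
Let $G$ be adjoint.
\begin{enumerate}[label=(\alph*)]
\item Up to isomorphism there are exactly $|\fS|$ equivalences \eqref{e:LLC}. Each sends the Whittaker module to $\Perf(\sfY)$.
\item Every monoidal equivalence $\cH \simeq \Coh(\St)$ differs from that of Dhillon--Taylor by a unique element of $\fS$, followed by conjugation by an invertible object.
\item Suppose that an equivalence \eqref{e:LLC} sends each central sheaf, with its monodromy, to a central object with automorphism that is isomorphic to the corresponding pair $(V \otimes \Delta_*\cO_{\sfY}, m_V)$. Then it is the Dhillon--Taylor equivalence.
\end{enumerate}
\end{corollary}

The isomorphisms in (c) need not be natural in $V$ or compatible with tensor products.

\begin{remark}\label{r:unip}
Universal monodromy is essential. On the formal completions of $\sfX$ and $\sfY$ along the unipotent locus, the maps $g \mapsto \exp(a \log g)$ are compatible automorphisms for every $a \in \bC^\times$. They induce uncountably many different automorphisms of the ring of invariant functions. Thus the completed coherent category has uncountably many outer symmetries.
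\end{remark}

\subsection{Structure of the argument}
It helps to begin with the case of a finite group. Etingof--Nikshych--Ostrik showed that invertible bimodules over a fusion category correspond to braided autoequivalences of its Drinfeld center \cite{ENO}. For representations of a finite group, Nikshych--Riepel analyze these by following the image of the standard symmetric subcategory of the center \cite{NR}. We adopt this strategy.

The closest earlier result for connected groups is due to Neshveyev--Tuset, who found that the monoidal autoequivalences of $\Rep(\sfG)$ form the group $H^2(\Gamma, \bC^\times) \rtimes \Out(\sfG)$ \cite{NT}. See also \cite{DEN} for small quantum groups. These works concern abelian categories. An equivalence in our setting need not respect any t-structure, so we must first recover an abelian situation. The argument has four steps.

\subsubsection*{The Whittaker module}
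We show that every Morita equivalence preserves the ideal $\Perf(\St) \subset \Coh(\St)$. The reason is that any ideal which is nonzero at generic monodromy contains it. The double centralizer property of \cite{DT2} then reduces our problem to the bi-Whittaker category $\Perf(\sfX)$.

\subsubsection*{Recovering the t-structure}
We characterize vector bundles on $\sfX$ by a uniform bound on negative Exts to their tensor products. For objects of the Drinfeld center, this condition is Morita invariant. Hence we obtain an equivalence of ordinary braided categories.

\subsubsection*{Recovering the symmetric structure}
As in \cite{DT1}, we localize in the semisimple directions. At generic monodromy the center becomes that of the representation category of a torus. It has one family of invertible objects indexed by weights and another indexed by points of the torus, and an equivalence might mix the two. The monodromy automorphism shows that weights cannot be exchanged for points. The remaining mixing is an alternating form on weights. Extending it to the identity of $\sfG$ shows that it comes from $\Gamma$. After removing this form, Tannaka duality applies and gives Theorem \ref{t:A}.

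\subsubsection*{Geometry of the adjoint quotient}
For Theorem \ref{t:B} it remains to find the automorphisms and the Brauer group of $\sfX$. Here we use the triviality of torsors for the regular centralizer, which goes back to Friedman--Morgan \cite{FM}.

\subsection{Scope}
Our theorems concern uniqueness, and they take the existence of \eqref{e:DT} as input. We do not prove any case of the global Betti conjecture. The proofs use linear reductivity, so they do not cover the integral coefficients of \cite{DT1, DT2}. All our modules and bimodules are small categories; in presentable terms, we treat the compactly generated invertible bimodules. Finally, we do not determine the invertible objects of $\cH$ that appear in Corollary \ref{c:C}(b).

\subsection{Organization of the paper}
Section \ref{s:not} fixes notation and states the results we import. Part \ref{p:1} carries out the first three steps, in Sections \ref{s:whit}, \ref{s:bdd} and \ref{s:gen}, and proves Theorem \ref{t:A} in Section \ref{s:rec}. Part \ref{p:2} computes the automorphisms of $\sfX$ in Section \ref{s:aut}, and proves Theorem \ref{t:B} and Corollary \ref{c:C} in Section \ref{s:end}.

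\section{Notation}\label{s:not}

\subsection{Groups}
The group $\sfG$ is semisimple and pinned, with maximal torus $\sfT$, weight lattice $\Lambda = X^*(\sfT)$, Weyl group $W$ and center $\sfZ$. The quotient of $\Lambda$ by the root lattice is $\Gamma$. A prime marks the corresponding object for a second semisimple group $\sfG'$.

\subsection{Morita equivalences}
Stable categories are small, idempotent complete and $\bC$-linear, with the exception of $\QCoh$ and its center. Tensor products and Verdier quotients are idempotent completed.

A Morita equivalence from $\cA'$ to $\cA$ is an invertible $(\cA, \cA')$-bimodule $\cE$. It gives an equivalence of 2-categories
\[ \cE \otimes_{\cA'} - \;\simeq\; \Fun_{\cA'}(\cE^{-1}, -) : \cA'\md \longrightarrow \cA\md. \]
This preserves limits, colimits and fully faithful functors. A monoidal equivalence $\theta: \cA' \to \cA$ gives the bimodule $[\theta]$, which is $\cA$ with right action through $\theta$. For $\cA' = \cA$, this bimodule is trivial exactly when $\theta$ is conjugation by an invertible object. So $\Out^{\otimes}(\cA)$ embeds in $\BrPic(\cA)$.

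The Drinfeld center $\Z(\cA)$ is the endomorphism category of the identity functor of $\cA\md$. A Morita equivalence therefore induces a braided equivalence $\Z(\cA') \simeq \Z(\cA)$. See \cite[\S\S 4.8, 5.3]{HA} for these generalities.

\subsection{The adjoint quotient}\label{ss:adj}
Set $\cC = \Perf(\sfX)$, and let $\cV \subset \cC$ be the subcategory of vector bundles. We regard representations of $\sfG$ as vector bundles on $\sfX$. Since $\sfG$ is affine and linearly reductive, every vector bundle is a summand of a representation, there are no higher Exts between vector bundles, and $\cC$ is the category of bounded complexes in $\cV$. Thus exact functors out of $\cC$, monoidal or not, are determined by their restrictions to $\cV$.

Applying this to each term of the Hochschild complex $\Fun(\cC^{\otimes \bullet}, \cC)$ gives the following description. The objects of $\Z(\cC)$ whose underlying complex is a vector bundle form the ordinary Drinfeld center $\Z(\cV)$ of vector bundles with a half-braiding.

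The symmetry of $\cC$ defines a braided functor $\iota: \cC \to \Z(\cC)$. It embeds $\cV$ fully faithfully in the ordinary category $\Z(\cV)$, as the objects whose half-braiding is the flip.

The action of $\sfZ$ grades $\Perf(\sfX)$ and $\Perf(\sfY)$ by $\Gamma$. A cocycle $\psi \in Z^2(\Gamma, \bC^\times)$ defines compatible monoidal autoequivalences $\theta_\psi$ of both. The underlying functor is the identity, and the monoidal structure is $\psi(\chi, \chi')$ on objects of degrees $\chi, \chi'$. The autoequivalence of $\Z(\cC)$ induced by $\theta_\psi$ multiplies the half-braiding of an object of degree $\chi$ with one of degree $\chi'$ by
\begin{equation}\label{e:alt} \alt_\psi(\chi, \chi') = \psi(\chi, \chi')/\psi(\chi', \chi). \end{equation}
This formula fixes our choice between $\psi$ and $\psi^{-1}$. The map $\psi \mapsto \alt_\psi$ identifies $H^2(\Gamma, \bC^\times)$ with the group of alternating bicharacters of $\Gamma$.

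\subsection{The affine Hecke category}
We use \eqref{e:DT} to identify $\cH$ with $\Coh(\St)$. Let $\pi: \sfY \to \sfX$ be the Grothendieck--Springer map. Let $\cM$ and $\cM^\vee$ denote $\Perf(\sfY)$, regarded respectively as an $(\cH, \cC)$-bimodule and a $(\cC, \cH)$-bimodule. We need two facts.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} Integral transforms give a monoidal equivalence $\cH \simeq \Fun_{\cC}(\cM, \cM)$. This is \cite[Theorem 1.1.3]{BZNP}, which applies because $\pi$ is proper and $\sfY$ is smooth.
\item\label{H2} The bimodules $\cM$ and $\cM^\vee$ are dual. The unit $\cC \to \cM^\vee \otimes_{\cH} \cM$ is an equivalence. The counit $\cM \otimes_{\cC} \cM^\vee \to \cH$ is fully faithful, with image the two-sided ideal $\cH_0 = \Perf(\St)$. This is \cite[\S\S 2--3]{DT2} restricted to compact objects, together with \cite[Theorem 1.2]{BZFN}.
\end{enumerate}

\part{Reconstruction of the stack of parameters}\label{p:1}

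In this part $\sfG$ and $\sfG'$ are arbitrary semisimple groups. Starting from a Morita equivalence of Hecke categories, we produce in turn a Morita equivalence of bi-Whittaker categories, a braided equivalence $\Z(\cV') \simeq \Z(\cV)$, and a symmetric monoidal equivalence $\cV' \simeq \cV$.

\section{The Whittaker module}\label{s:whit}

This section shows that a Morita equivalence of Hecke categories induces one of bi-Whittaker categories, and can be recovered from it.

\subsection{Passage to the bi-Whittaker category}
Let $\cE$ be an invertible $(\cH, \cH')$-bimodule. Define a $(\cC, \cC')$-bimodule by
\[ \cP(\cE) = \cM^\vee \otimes_{\cH} \cE \otimes_{\cH'} \cM'. \]

\begin{proposition}\label{p:red}
The following hold.
\begin{enumerate}[label=(\alph*)]
\item There is an equivalence of $(\cH, \cC')$-bimodules $\cE \otimes_{\cH'} \cM' \simeq \cM \otimes_{\cC} \cP(\cE)$.
\item The construction $\cP$ preserves identities and composition. In particular $\cP(\cE)$ is invertible.
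\item There is an equivalence of $(\cH, \cH')$-bimodules $\cE \simeq \Fun_{\cC'}(\cM', \cM \otimes_{\cC} \cP(\cE))$.
\end{enumerate}
Hence $\cP: \BrPic(\cH) \to \BrPic(\cC)$ is an injective homomorphism.
\end{proposition}

\begin{proof}
By \ref{H2} and a triangle identity, the action functor $\cH_0' \otimes_{\cH'} \cM' \to \cM'$ is an equivalence. Lemma \ref{l:temp} below says that $\cH_0 \otimes_{\cH} \cE$ and $\cE \otimes_{\cH'} \cH_0'$ are the same subcategory of $\cE$. So for $\cN = \cE \otimes_{\cH'} \cM'$, the action functor $\cH_0 \otimes_{\cH} \cN \to \cN$ is an equivalence. Its source is $\cM \otimes_{\cC} \cP(\cE)$ by \ref{H2}. This proves (a).

We have $\cP(\cH) \simeq \cC$ by \ref{H2}. For a composable pair $\cE_1, \cE_2$, applying (a) to $\cE_2$ gives
\[ \cP(\cE_1 \otimes_{\cH'} \cE_2) \simeq \cM^\vee \otimes_{\cH} \cE_1 \otimes_{\cH'} \cM' \otimes_{\cC'} \cP(\cE_2) = \cP(\cE_1) \otimes_{\cC'} \cP(\cE_2). \]
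This proves (b).

The functor $\cE \otimes_{\cH'} - \simeq \Fun_{\cH'}(\cE^{-1}, -)$ commutes with $\Fun_{\cC'}(\cM', -)$. Therefore \ref{H1} gives
\[ \cE \simeq \cE \otimes_{\cH'} \Fun_{\cC'}(\cM', \cM') \simeq \Fun_{\cC'}(\cM', \cE \otimes_{\cH'} \cM'), \]
and (c) follows from (a).
\end{proof}

\subsection{Invariance of the perfect ideal}
Conjugation by $\cE$ is an equivalence from $\cH'$-bimodules to $\cH$-bimodules. It therefore gives an order preserving bijection between thick two-sided ideals, compatible with quotients.

\begin{lemma}\label{l:temp}
The ideal $\cI = \cE \otimes_{\cH'} \cH'_0 \otimes_{\cH'} \cE^{-1}$ of $\cH$ equals $\cH_0$.
\end{lemma}

\begin{proof}
By symmetry it is enough to prove $\cH_0 \subset \cI$.

Let $\delta \in \cO(\sfX')$ be the discriminant. It acts as an endomorphism of the identity functor of the bimodule $\cH'$. We claim that it is nilpotent on each object $F$ of $\cH'/\cH'_0$. We may assume that $F$ comes from $\cH'$. Truncating a resolution by vector bundles gives a triangle $P \to F \to F_1[m]$, with $P$ perfect, $F_1$ a coherent sheaf and $m$ as large as we like. The open substack $\{\delta \neq 0\} \subset \St'$ is smooth and of finite cohomological dimension. So for large $m$ the second map vanishes after inverting $\delta$. A power of $\delta \cdot \id_F$ then factors through $P$, which proves the claim.

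Conjugation by $\cE$ turns $\delta$ into an endomorphism $a$ of the identity functor of the bimodule $\cH$. The objects on which a natural endomorphism is nilpotent form a thick subcategory. Hence $a$ is nilpotent on each object of $\cH/\cI$. If $a$ vanished on the unit of $\cH$, then it would vanish on every object of $\cH$. Conjugating back, $\delta$ would be nilpotent on every object of $\cH'$, which is false. Thus $a$ acts on the unit $\Delta_*\cO_{\sfY}$ by a nonzero function on $\sfY$, and some power of this function factors through an object $B \in \cI$.

Let these objects act on $\cO_{\sfY} \in \cM$. Multiplication by a nonzero function on $\cO_{\sfY}$ factors through $B * \cO_{\sfY}$, so this complex is generically nonzero. As $\pi$ is generically finite, the perfect complex $E = \pi_*(B * \cO_{\sfY})$ has support all of $\sfX$.

The object $\Xi = \cO_{\St}$ acts on $\cM$ by $\pi^*\pi_*$. The projection formula and \ref{H1} give
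\[ E \otimes \Xi \simeq \Xi * B * \Xi \in \cI. \]
The complexes $E_1 \in \cC$ with $E_1 \otimes \Xi \in \cI$ form a thick tensor ideal, which is all of $\cC$ by Lemma \ref{l:nilp}. So $\Xi \in \cI$. Finally, by \ref{H2} the category $\cH_0$ is generated by the objects $\Delta_* F_1 * \Xi * \Delta_* F_2$ for $F_1, F_2 \in \Perf(\sfY)$.
\end{proof}

The last paragraph relied on a standard consequence of tensor nilpotence.

\begin{lemma}\label{l:nilp}
A complex $E \in \cC$ with support all of $\sfX$ generates $\cC$ as a thick tensor ideal.
\end{lemma}

\begin{proof}
Let $f: F \to \cO$ be the fiber of the coevaluation $\cO \to E \otimes E^\vee$. It vanishes over every residue field of the scheme $\sfG$. By the tensor nilpotence theorem of Hopkins, Neeman and Thomason \cite[Theorem 3.6]{Tho}, a map of perfect complexes with this property has a vanishing tensor power $f^{\otimes n}$ on $\sfG$. Morphisms on $\sfX$ are the invariants in morphisms on $\sfG$, so $f^{\otimes n}$ also vanishes on $\sfX$. Thus $\cO$ is a summand of the cone of $f^{\otimes n}$, which lies in the ideal generated by $E$.
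\end{proof}

\section{Bounded central objects}\label{s:bdd}

For the rest of Part \ref{p:1}, fix an invertible $(\cC, \cC')$-bimodule $\cP$, and let
\[ \Phi: \Z(\cC') \xrightarrow{\sim} \Z(\cC) \]
be the induced braided equivalence. We prove in this section that $\Phi$ preserves vector bundles.

\subsection{A Morita invariant condition}
Call a collection $\cA$ of objects in a compactly generated category \emph{bounded} if for every compact object $B$ there is an integer $n$ such that
\[ \Hom^i(B, A) = 0 \quad \text{for all } i < -n \text{ and all } A \in \cA. \]
It suffices to test this on a set of compact generators. The collection of all vector bundles is bounded in $\QCoh(\sfX)$.

\begin{proposition}\label{p:flat}
The equivalence $\Phi$ restricts to a braided equivalence $\Z(\cV') \simeq \Z(\cV)$.
\end{proposition}

\begin{proof}
By \cite{BZFN}, the center $\Z(\QCoh(\sfX))$ is the category of quasi-coherent sheaves on the derived loop space of $\sfX$, and the forgetful functor is pushforward along the affine projection to $\sfX$. This functor is continuous and conservative and has a left adjoint. The left adjoint therefore carries $\cC$ to a set of compact generators. It follows that a collection of central objects is bounded if and only if the underlying complexes are bounded.

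The ind-completion of $\cP$ extends $\Phi$ to an equivalence $\Z(\QCoh(\sfX')) \simeq \Z(\QCoh(\sfX))$. Hence the complexes underlying the objects of $\Phi(\Z(\cV'))$ form a bounded collection. It is closed under tensor products and duals. By Lemma \ref{l:flat} it consists of vector bundles. The same argument applies to $\Phi^{-1}$.
\end{proof}

\subsection{A criterion for vector bundles}
The next lemma uses that $\sfG$ is semisimple. It fails for a torus, where one may shift each character by an amount depending linearly on its weight.

\begin{lemma}\label{l:flat}
Let $\cA$ be a bounded collection of perfect complexes on $\sfX$ that is closed under tensor products and duals. Then every $A \in \cA$ is a vector bundle in degree zero.
\end{lemma}

\begin{proof}
Fix $x \in \sfT(\bC)$. Its centralizer $\sfL$ is reductive, possibly disconnected, and its conjugacy class gives a closed embedding $i: \pt/\sfL \to \sfX$. Write $A_x$ for the derived fiber at $x$. For $B = (i_*\cO)^\vee$ we have $\Hom^*(B, A) = H^*(A_x)^{\sfL}$.

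We first claim that $H^d(A_x)^{\sfL} = 0$ for all $d \neq 0$ and $A \in \cA$. Replacing $A$ by its dual, we may assume $d < 0$. A nonzero invariant vector $v$ would give nonzero invariants $v^{\otimes n} \in H^{nd}(A_x^{\otimes n})$ for all $n$, contradicting boundedness.

Let $\sfS \subset \sfT$ be the connected center of the identity component of $\sfL$. We next claim that $U = H^d(A_x)^{\sfS}$ vanishes for $d \neq 0$. The group $\sfL/\sfS$ has semisimple identity component, so $\det U$ is a character of finite order. If $U \neq 0$, then some $U^{\otimes n} \subset H^{nd}(A_x^{\otimes n})$ with $n > 0$ contains a nonzero invariant vector. This contradicts the first claim.

Apply the second claim to $A \otimes A^\vee$. It shows that each character of $\sfS$ occurs in at most one degree of $H^*(A_x)$. The same is then true for each character of $\sfT$.

Now let $x$ vary. The torus acts trivially on itself, so $A|_{\sfT}$ is a finite direct sum of weight components $A_\lambda$. We have shown that every closed fiber of the perfect complex $A_\lambda$ is concentrated in a single degree. Since $\sfT$ is connected, $A_\lambda$ is a shift of a vector bundle. At $x = 1$ the torus $\sfS$ is trivial, so the second claim shows that the shift is zero.

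The locus where $A$ is a vector bundle in degree zero is open and conjugation invariant, and it contains every semisimple element. It is therefore all of $\sfG$.
\end{proof}

\section{The center at generic monodromy}\label{s:gen}

The category $\Z(\cV)$ is larger than $\iota(\cV)$. For instance, it contains the invertible object $\tau$ given by the trivial line bundle, whose half-braiding with each bundle is the tautological automorphism of that bundle. The goal of this section is the following.

\subsection{The symmetric subcategory}

\begin{proposition}\label{p:sym}
There is a cocycle $\psi \in Z^2(\Gamma', \bC^\times)$ such that, after replacing $\cP$ by $\cP \otimes_{\cC'} [\theta_\psi]$, the equivalence $\Phi$ carries $\iota(\cV')$ onto $\iota(\cV)$.
\end{proposition}

The proof occupies the rest of the section.

\subsection{Localization}
On endomorphisms of the unit, $\Phi$ gives an isomorphism $\cO(\sfX') \simeq \cO(\sfX)$. Let $K$ be an algebraic closure of the common fraction field. Choose embeddings of $\cO(\sfT)$ and $\cO(\sfT')$ into $K$ that extend the inclusion of $\cO(\sfX)$. These are points $t \in \sfT(K)$ and $t' \in \sfT'(K)$.

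The point $t$ identifies $\sfX \otimes_{\cO(\sfX)} K$ with $\pt/\sfT_K$. By flat base change, taking the fiber at $t$ gives a fully faithful functor $\cV \otimes_{\cO(\sfX)} K \to \Rep(\sfT_K)$. Every representation of $\sfT_K$ is a summand of an object in its image. Half-braidings extend uniquely to summands, so we obtain a braided functor
\begin{equation}\label{e:loc} \Z(\cV) \otimes_{\cO(\sfX)} K \longrightarrow \Z(\Rep(\sfT_K)). \end{equation}
This functor is again fully faithful. Indeed, compatibility of a morphism with half-braidings can be tested on one faithful representation of $\sfG$, and kernels commute with flat base change.

The invertible objects of $\Z(\Rep(\sfT_K))$ are indexed by pairs $(\lambda, h) \in \Lambda \times \sfT(K)$. The underlying representation is the character $\lambda$, and its half-braiding with a character $\mu$ is $\mu(h)$ times the flip. Hence the self-braiding of $(\lambda, h)$, and its double braiding with $(\mu, k)$, are the scalars
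\begin{equation}\label{e:braid} \lambda(h) \qquad \text{and} \qquad \lambda(k)\,\mu(h). \end{equation}

Let $\Omega \subset \Lambda \times \sfT(K)$ be the subgroup of pairs that occur as summands of objects in the image of \eqref{e:loc}. It contains all pairs $(\lambda, 1)$, and it contains the image $(0, t)$ of $\tau$. Proposition \ref{p:flat} gives a $K$-linear braided equivalence between the idempotent completions of the sources of \eqref{e:loc} for $\sfG'$ and $\sfG$. We obtain a group isomorphism $\Phi: \Omega' \simeq \Omega$ that preserves the scalars \eqref{e:braid}. Write
\[ \Phi(\lambda, 1) = (u\lambda, b(\lambda)), \qquad \Phi^{-1}(\mu, 1) = (u'\mu, b'(\mu)), \]
where $u: \Lambda' \to \Lambda$ and $b: \Lambda' \to \sfT(K)$ are homomorphisms, and likewise for $u'$ and $b'$.

\begin{lemma}\label{l:inj}
The maps $u$ and $u'$ are injective with finite cokernel.
\end{lemma}

\begin{proof}
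The object $\Phi(\tau')$ is invertible, so its underlying bundle is a line bundle. The weight of this line bundle is constant along $\sfT$. At the identity it is zero, because $\sfG$ has no nontrivial characters. Thus $\Phi(0, t') = (0, h)$ for some $h \in \sfT(K)$.

Comparing double braidings with $(\lambda, 1)$ gives $\lambda(t') = (u\lambda)(h)$. If $u\lambda = 0$, then $\lambda(t') = 1$, and so $\lambda = 0$ because $t'$ is generic. By symmetry $u'$ is also injective. The two lattices therefore have the same rank.
\end{proof}

\subsection{The alternating form}
Define a bicharacter $\beta: \Lambda' \times \Lambda' \to K^\times$ by
\[ \beta(\lambda, \mu) = (u\mu)(b(\lambda)). \]
Comparing self-braidings gives $\beta(\lambda, \lambda) = 1$, so $\beta$ is alternating.

\begin{lemma}\label{l:beta}
The form $\beta$ takes values in $\bC^\times$ and factors through $\Gamma' \times \Gamma'$.
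\end{lemma}

\begin{proof}
Take $U, V \in \Rep(\sfG')$, and set $A = \Phi(\iota U)$ and $B = \Phi(\iota V)$. The braiding $A \otimes B \to B \otimes A$, followed by the flip, is an automorphism of the vector bundle $A \otimes B$. Over $K$, it acts on the summand $\Phi(U_\lambda) \otimes \Phi(V_\mu)$ by the scalar $\beta(\lambda, \mu)$. So it commutes with the half-braiding of $A \otimes B$ generically, and hence everywhere. It is thus a morphism in $\Z(\cV)$.

Applying $\Phi^{-1}$ gives an automorphism of the bundle $U \otimes V$ on $\sfX'$. This is a conjugation equivariant morphism
\[ r: \sfG' \to \mathrm{GL}(U \otimes V) \]
such that $r(t')$ acts on $U_\lambda \otimes V_\mu$ by $\beta(\lambda, \mu)$. Since $U$ and $V$ are arbitrary, every $\beta(\lambda, \mu)$ lies in $\cO(\sfT')^\times$. Equivariance of $r$ under the normalizer of $\sfT'$ shows that $\beta$ is $W'$-equivariant.

Modulo constants we have $\cO(\sfT')^\times/\bC^\times = \Lambda'$. So $\beta$ induces a $W'$-equivariant homomorphism $\wedge^2 \Lambda' \to \Lambda'$, and we claim that any such homomorphism vanishes. Write $\Lambda' \otimes \bC = \bigoplus R_i$ as the sum of the reflection representations of the simple factors. Its exterior square is the sum of the $\wedge^2 R_i$ and the $R_i \otimes R_j$ for $i < j$. The latter are irreducible and nontrivial on two factors of $W'$. By a theorem of Steinberg, the nonzero exterior powers of $R_i$ are irreducible and pairwise non-isomorphic \cite[Ch.~V, \S 2, Exercise 3]{Bou}. So no $R_k$ occurs, which proves the claim. Thus $\beta$ is constant.

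It follows that $r(1)$ also acts on $U_\lambda \otimes V_\mu$ by $\beta(\lambda, \mu)$. This operator commutes with $\sfG'$. Let $U$ be the adjoint representation, and let $e_\alpha$ be a root vector. Choose $x \in U_0$ with $e_\alpha x \neq 0$, and a nonzero $v \in V_\mu$. Then $r(1)$ fixes $x \otimes v$, so it also fixes $e_\alpha x \otimes v + x \otimes e_\alpha v$. The first term gives $\beta(\alpha, \mu) = 1$. As $\beta$ is alternating, it kills the root lattice in both variables.
\end{proof}

\begin{lemma}\label{l:surj}
The map $u$ is an isomorphism.
\end{lemma}

\begin{proof}
Apply Lemma \ref{l:beta} to $\Phi^{-1}$. It shows that $b'(\mu)^{|\Gamma|}$ is killed by every character in $u'(\Lambda)$. By Lemma \ref{l:inj}, $b'(\mu)$ has finite order. So the element
\[ (0, b'(\mu)) = \Phi^{-1}(\mu, 1) \cdot (u'\mu, 1)^{-1} \]
of $\Omega'$ is torsion. Its image under $\Phi$ is torsion too, and therefore has weight zero. That weight is $\mu - uu'\mu$, so $u$ is surjective.
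\end{proof}

\subsection{Removing the form}
\begin{proof}[Proof of Proposition \ref{p:sym}]
By Lemma \ref{l:beta} we may choose $\psi$ with $\alt_\psi = \beta^{-1}$. By \eqref{e:alt}, $\theta_\psi$ sends $(\lambda, 1)$ to $(\lambda, z_\lambda)$, where $z_\lambda \in \sfZ'$ is defined by $\mu(z_\lambda) = \alt_\psi(\lambda, \mu)$ for all $\mu$. The element $(0, z_\lambda) \in \Omega'$ is torsion, so $\Phi(0, z_\lambda) = (0, h_\lambda)$ for some $h_\lambda$. Comparing double braidings with $(\mu, 1)$ gives $(u\mu)(h_\lambda) = \mu(z_\lambda)$.

Composing with $\theta_\psi$ therefore leaves $u$ unchanged and multiplies $\beta$ by $\alt_\psi$. So we may assume that $\beta = 1$. Then $b = 1$ by Lemma \ref{l:surj}, and $\Phi$ carries $\Lambda' \times 1$ onto $\Lambda \times 1$.

For $V \in \cV'$, the generic fiber of $\iota V$ is a sum of objects $(\lambda, 1)$. Hence so is the generic fiber of $\Phi(\iota V)$. The half-braiding of $\Phi(\iota V)$ is thus generically the flip. It is a map of vector bundles on an integral stack, so it is the flip everywhere. This proves $\Phi(\iota \cV') \subset \iota \cV$, and the same argument applies to $\Phi^{-1}$.
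\end{proof}

\section{The reconstruction theorem}\label{s:rec}

We now describe all Morita equivalences of bi-Whittaker categories and deduce Theorem \ref{t:A}.

\subsection{Invertible bimodules}
Since $\cC$ is symmetric monoidal, every $\cC$-module is a $\cC$-bimodule. We call a $\cC$-module invertible if it is so for the tensor product over $\cC$.

\begin{proposition}\label{p:bimod}
Every invertible $(\cC, \cC')$-bimodule has the form
\[ \cP \simeq \cQ \otimes_{\cC} [\varphi^* \circ \theta_\psi], \]
where $\cQ$ is an invertible $\cC$-module, $\varphi: \sfX \to \sfX'$ is an isomorphism, and $\psi \in Z^2(\Gamma', \bC^\times)$.
\end{proposition}

\begin{proof}
After a twist as in Proposition \ref{p:sym}, $\Phi$ restricts to a symmetric monoidal equivalence $\cV' \simeq \cV$. Vector bundles are compact projective generators of the abelian categories of quasi-coherent sheaves, so this extends to a symmetric monoidal equivalence between those categories. By Tannaka duality for quasi-compact stacks with affine diagonal \cite[Theorem 5.11]{Lur}, it is pullback along an isomorphism $\varphi$, which is unique up to isomorphism. Composing with its inverse, we may assume that $\sfX' = \sfX$ and that $\Phi \circ \iota \simeq \iota$ as monoidal functors on $\cV$. By Section \ref{ss:adj}, the same then holds on $\cC$.

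The bimodule $\cP$ consists of a left $\cC$-module together with a monoidal functor
\[ \rho: \cC \simeq \End_{\cC}(\cC) \to \End_{\cC}(\cP), \]
its right action. Central objects act on every module. By the definition of $\Phi$, the action of $\Phi(A)$ on $\cP$ is the image under $\rho$ of the action of $A$ on $\cC$, monoidally in $A \in \Z(\cC)$. Taking $A$ in the image of $\iota$, we find that $\rho$ is isomorphic to
\[ \cC \xrightarrow{\iota} \Z(\cC) \to \End_{\cC}(\cP). \]
So $\cP$ is the bimodule attached to its own underlying left module.

This module is dualizable and $\rho$ is an equivalence, because $\cP$ is an invertible bimodule. Hence the coevaluation $\cC \to \cP^\vee \otimes_{\cC} \cP$ is an equivalence, and $\cP$ is an invertible module.
\end{proof}

\subsection{Proof of Theorem \ref{t:A}}
Let $\cE$ be an invertible $(\cH, \cH')$-bimodule. By Proposition \ref{p:red}(b), we may apply Proposition \ref{p:bimod} to $\cP(\cE)$. This gives an isomorphism $\sfX \simeq \sfX'$. The stabilizers of maximal dimension in $\sfX$ are those of the central elements, and each is $\sfG$. Therefore $\sfG \simeq \sfG'$, and so $G \simeq G'$. Finally, Proposition \ref{p:red}(a) gives an equivalence of $\cH$-modules $\cE \otimes_{\cH'} \cM' \simeq \cM \otimes_{\cC} \cQ$. \qed

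\part{The group of symmetries}\label{p:2}

From now on $G$ is adjoint, so $\sfG$ is simply connected. We determine the possibilities for $\varphi$ and $\cQ$ in Proposition \ref{p:bimod}.

\section{Automorphisms of the adjoint quotient}\label{s:aut}

An automorphism of the stack $\sfX$ might a priori change the universal $\sfG$-torsor. We show that, up to pinned automorphisms, it does not.

\subsection{Regular centralizers}
Let $q: \sfT \to \sfC = \sfT/\!\!/W$ be the quotient map. We recall the following facts.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} The space $\sfC$ is an affine space. The complement of the regular locus in $\sfG$ has codimension three. The map $\sfX^{\mathrm{reg}} \to \sfC$ is a neutral gerbe, banded by a smooth affine commutative group scheme $\sfJ$.
\item\label{R2} There is an open embedding of smooth group schemes $\sfJ \to \sfJ^1$, which is an isomorphism over the regular semisimple locus. The sections of $\sfJ^1$ over $U \to \sfC$ are the $W$-equivariant maps $U \times_{\sfC} \sfT \to \sfT$.
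\end{enumerate}
The first follows from Steinberg's work \cite{St}. The second is the group version of a result of Donagi--Gaitsgory \cite{DG}. For the gerbe and the open embedding, see \cite[\S 1.3]{Chi}, which follows Ng\^o and Bouthier.

\subsection{The automorphism group}

\begin{proposition}\label{p:aut}
The group of isomorphism classes of automorphisms of $\sfX$ is $\sfZ \rtimes (\{\pm 1\}^s \rtimes \Out(\sfG))$.
\end{proposition}

\begin{proof}
Let $\varphi$ be an automorphism. The point $\varphi(1)$ has stabilizer isomorphic to $\sfG$, so it is central. Composing with a unique translation, we arrange that $\varphi(1) = 1$. Composing with a unique pinned automorphism, we arrange that $\varphi$ acts on the stabilizer of $1$ by an inner automorphism.

Consider the natural map $j: \sfT \times \pt/\sfT \to \sfX$. The map $\varphi \circ j$ classifies a $\sfG$-torsor on $\sfT$, with a fiberwise action of $\sfT$ and an automorphism commuting with this action. Over $1 \in \sfT$, the action is conjugate to the standard inclusion $\sfT \subset \sfG$. By rigidity of tori and connectedness of the base, this is true locally everywhere. The trivializations that make the action standard therefore form a $\sfT$-torsor on $\sfT$. It has a section because $\Pic(\sfT) = 0$. Thus
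\[ \varphi \circ j \simeq j \circ (f \times \id) \]
for a unique morphism $f: \sfT \to \sfT$.

Since $f(1) = 1$, the map $f$ is a homomorphism. Applying the same construction to $\varphi^{-1}$ shows that it is invertible. For $w \in W$ we have $j \circ (w \times w) \simeq j$, so uniqueness shows that $f$ commutes with $W$. By Schur's lemma $f$ is $\pm 1$ on each simple factor. Composing with a unique inversion, we arrange that $\varphi \circ j \simeq j$.

It remains to show that now $\varphi \simeq \id$. The map $\varphi$ fixes all invariant functions and preserves the regular locus. So it is an automorphism of the gerbe $\sfX^{\mathrm{reg}} \to \sfC$. Because $\varphi \circ j \simeq j$, it acts trivially on the band $\sfJ$ over the regular semisimple locus, and hence everywhere. It is therefore the twist by a $\sfJ$-torsor on $\sfC$, which is trivial by Lemma \ref{l:tors}. We obtain an isomorphism $\varphi \simeq \id$ over $\sfX^{\mathrm{reg}}$. The space of such isomorphisms is affine over $\sfX$, so by \ref{R1} and Hartogs' lemma our isomorphism extends to $\sfX$.
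\end{proof}

\subsection{Torsors for the regular centralizer}
The following vanishing is due to Friedman--Morgan \cite[\S 2.2]{FM}. We include a short proof, in the algebraic form that we need.

\begin{lemma}\label{l:tors}
Every $\sfJ$-torsor on $\sfC$ is trivial.
\end{lemma}

\begin{proof}
Let $\cT$ be a $\sfJ$-torsor. By \ref{R2} it is open in the induced $\sfJ^1$-torsor $\cT^1$. It also induces a $W$-equivariant $\sfT$-torsor $\cL$ on $\sfT$, and sections of $\cT^1$ are the same as $W$-invariant sections of $\cL$. We will construct an invariant section, and then check that it lies in $\cT$.

Choose an algebraic trivialization $\cL \simeq \sfT \times \sfT$, with the base as the first factor. Its universal cover is $\ft \times \ft$, with deck group $N \times N$, where $N = \ker(\exp)$. Every morphism $\sfT \to \sfT$ is a constant times a homomorphism. So the lifts to $\ft \times \ft$ of the elements of $W$ are affine maps. They form an extension of $W_{\mathrm{aff}} = W \ltimes N$, which acts on the first factor, by the vertical translations $0 \times N$.

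\emph{Step 1: splitting the extension.} As $\sfG$ is simply connected, $W_{\mathrm{aff}}$ is a Coxeter group. Let $s_i$ be its simple reflections, with mirrors $H_i \subset \ft$ and linear parts $\bar{s}_i$. Choose a general point $x_i \in H_i$, and a holomorphic section $\sigma_i$ of $\cT$ near $q(\exp x_i)$. This gives an invariant local section of $\cL$, which we lift to the graph of a holomorphic map $\xi_i$ on a small ball around $x_i$. Let $\tilde{s}_i$ be the lift of $s_i$ that fixes $(x_i, \xi_i(x_i))$. It preserves the graph of $\xi_i$.

A vertical translation with a fixed point is trivial, so $\tilde{s}_i^2 = 1$. On the fiber over any point of $H_i$, the map $\tilde{s}_i$ is thus an affine involution with linear part $\bar{s}_i$. That is, it is an affine reflection.

Suppose that $i \neq j$ and $s_i s_j$ has finite order $m$. Over a point of $H_i \cap H_j$, the reflections $\tilde{s}_i$ and $\tilde{s}_j$ have non-parallel mirrors, so they have a common fixed point. The vertical translation $(\tilde{s}_i \tilde{s}_j)^m$ is therefore trivial. Hence the $\tilde{s}_i$ define an action of $W_{\mathrm{aff}}$ on $\ft \times \ft$.

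\emph{Step 2: an invariant section.} An element $n \in N \subset W_{\mathrm{aff}}$ acts by a deck transformation $(x, y) \mapsto (x + n, y + e(n))$, where $e \in \End(N)$. Replace the coordinate $y$ by $y - e(x)$. This is an algebraic change of trivialization of $\cL$, after which $N$ acts only on the first factor.

Write the action of $w \in W_{\mathrm{aff}}$ as $(x, y) \mapsto (wx, \bar{w}y + \ell_w(x))$. Since $N$ is normal, the affine function $\ell_w$ is $N$-periodic, and so it is constant. We get an affine action of the finite group $W$ on the second factor. It has a fixed point $y_0$. The constant section $\exp(y_0)$ of $\cL$ is algebraic and invariant, so it defines a section $\sigma$ of $\cT^1$.

\emph{Step 3: the section lies in $\cT$.} In the new coordinates, set $\eta_i = y_0 - \xi_i$. The graphs of both terms are preserved by $\tilde{s}_i$, so $\eta_i(s_i x) = \bar{s}_i \eta_i(x)$. Hence $\exp(c\,\eta_i)$, for $0 \leq c \leq 1$, is a path of local holomorphic sections of $\sfJ^1$. It joins the identity to the ratio $\sigma/\sigma_i$. The value of this ratio at $q(\exp x_i)$ therefore lies in the identity component of the fiber of $\sfJ^1$, which is contained in $\sfJ$.

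Thus the Zariski open set $\sigma^{-1}(\cT)$ contains the regular semisimple locus and each point $q(\exp x_i)$. The discriminant is the union of the irreducible sets $q(\exp H_i)$. So the complement of $\sigma^{-1}(\cT)$ has codimension at least two. Since $\cT$ is affine over $\sfC$, Hartogs' lemma gives a global section.
\end{proof}

\section{The uniqueness theorem}\label{s:end}

We check that there are no Brauer twists, and then assemble the proofs of the remaining results.

\subsection{Invertible modules}

\begin{lemma}\label{l:br}
Every invertible $\cC$-module $\cQ$ is equivalent to $\cC$.
\end{lemma}

\begin{proof}
The \v{C}ech nerve of $\sfG \to \sfX$ has terms $\sfG^{n+1}$. Perfect complexes satisfy descent, and $\cQ \otimes_{\cC} -$ preserves limits. Hence
\[ \cQ \simeq \lim_n \, \cQ \otimes_{\cC} \Perf(\sfG^{n+1}), \]
so it is enough to trivialize this descent datum.

By To\"en's theorem \cite{Toe}, invertible $\Perf(\sfG)$-modules are classified by $H^1_{\mathrm{et}}(\sfG, \bZ) \times H^2_{\mathrm{et}}(\sfG, \bG_m)$. Since $\sfG$ is smooth, the first group vanishes and the second is torsion. The complex Lie group $\sfG$ is 2-connected, so $H^2(\sfG, \mu_n) = 0$ for all $n$. The Kummer sequence shows that the second group vanishes too. We may therefore trivialize $\cQ \otimes_{\cC} \Perf(\sfG)$.

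The descent datum now consists of a shifted line bundle on $\sfG^2$, together with a cocycle isomorphism on $\sfG^3$. The existence of the latter forces the shift to be zero. The line bundle is trivial because $\Pic(\sfG^2) = 0$. The cocycle isomorphism is then an invertible function on $\sfG^3$, hence a constant. Rescaling the trivialization of the line bundle makes this constant equal to $1$.
\end{proof}

\subsection{Proof of Theorem \ref{t:B}}
Central translations, inversions in simple factors and pinned automorphisms all preserve $\sfB$. So they act compatibly on $\sfY$ and $\sfX$. The twists $\theta_\psi$ also act compatibly on $\cM$ and $\cC$. By \ref{H1}, each element of $\fS$ thus gives a monoidal autoequivalence of $\cH$. By \ref{H2}, the construction $\cP$ sends its bimodule to the bimodule of the corresponding autoequivalence of $\cC$. We obtain maps
\[ \fS \to \Out^{\otimes}(\cH) \to \BrPic(\cH) \xrightarrow{\cP} \BrPic(\cC). \]
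The composite is a homomorphism. The second map is an injective homomorphism, and so is the third by Proposition \ref{p:red}. It is therefore enough to show that the composite is bijective.

It is surjective by Proposition \ref{p:bimod}, Proposition \ref{p:aut} and Lemma \ref{l:br}.

For injectivity, suppose that $[\varphi^* \circ \theta_\psi]$ is trivial. Then it acts trivially on $\Z(\cC)$. Since $\varphi^*$ preserves $\iota(\cV)$, so does $\theta_\psi$. By \eqref{e:alt} we get $\alt_\psi = 1$, so the class of $\psi$ vanishes. Now $\varphi^*$ is isomorphic to the identity as a symmetric monoidal functor on $\cV$. Tannaka duality gives $\varphi \simeq \id$, and Proposition \ref{p:aut} shows that our element of $\fS$ is trivial. \qed

\subsection{Proof of Corollary \ref{c:C}}
Any two equivalences \eqref{e:LLC} differ by an element of $\BrPic(\cH)$. So the count in (a) follows from Theorem \ref{t:B}, as does (b). The assertion about the Whittaker module follows from Theorem \ref{t:A} and Lemma \ref{l:br}.

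For (c), let $\cE$ be the invertible bimodule by which the given equivalence differs from that of Dhillon--Taylor. The hypothesis says that the left and right actions of each $V \in \Rep(\sfG)$ on $\cE$ are isomorphic as bimodule functors, compatibly with $m_V$. Tensoring with $\cM^\vee$ and $\cM$ gives the same statement for $\cP(\cE) \simeq [\varphi^* \circ \theta_\psi]$. So this bimodule fixes the isomorphism class of each pair $(\iota V, m_V)$.

As above, \eqref{e:alt} shows that the class of $\psi$ vanishes. Hence $\varphi^*(V, m_V) \simeq (V, m_V)$ for all $V$. Take the fiber at $1$. We find that the central element $\varphi(1)$ acts trivially on every $V$, so $\varphi(1) = 1$. We also find that the pinned automorphism in $\varphi$ fixes every irreducible representation, so it is trivial. Thus $\varphi$ is an inversion $\varepsilon \in \{\pm 1\}^s$.

Finally, restrict to $\sfT$. On the component of weight $\lambda$, the two automorphisms act by the functions $\lambda \circ \varepsilon$ and $\lambda$. These agree for all $\lambda$, so $\varepsilon = 1$. Hence $\cP(\cE)$ is trivial, and so is $\cE$ by Proposition \ref{p:red}. \qed

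\end{document}
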